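\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Common periodic points on Markov surfaces]{An elementary approach to common periodic points on Markov surfaces}
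\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abboud proved, for $D=0$ and $D=2-2\cos(\pi/q)$, that two loxodromic automorphisms of the surface
$x^2+y^2+z^2=xyz+D$ whose common periodic points are Zariski dense have a common iterate. We give a short proof,
valid for every algebraic $D\neq 4$. It consists in computing the average of $x^2$ over the Galois conjugates of a
common periodic point in two ways, by means of a resultant and of Minkowski's theorem on linear forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For $D\in\C$, let $\cM_D\subset\C^3$ be the Markov surface
\begin{equation}\label{eq:markov}
  x^2+y^2+z^2=xyz+D.
\end{equation}
We refer to \cite{Cantat} for an introduction to its dynamics. The first dynamical degree of a polynomial
automorphism $f$ of $\cM_D$ is $\lambda_1(f)=\lim_j((f^j)^*H\cdot H)^{1/j}$, where $H$ is a hyperplane section of the
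closure of $\cM_D$ in $\mathbf P^3$. One calls $f$ \emph{loxodromic} when $\lambda_1(f)>1$. The set of its periodic
points in $\cM_D(\C)$ is denoted by $\Per(f)$.

\subsection{Unlikely intersections for algebraic parameters}
Our purpose is to prove the following statement.

\begin{bigthm}\label{thm:main}
Let $D\neq4$ be an algebraic number. For loxodromic automorphisms $f$ and $g$ of $\cM_D$, the three conditions below
are equivalent.
\begin{enumerate}
  \item $\Per(f)\cap\Per(g)$ is Zariski dense in $\cM_D$.
  \item $\Per(f)=\Per(g)$.
  \item $f^N=g^M$ for some nonzero integers $N,M$.
\end{enumerate}
\end{bigthm}

For $D=0$ and $D=2-2\cos(\pi/q)$ with $q\in\Z_{\geq2}$, this is the main theorem of Abboud's paper \cite{Ab1}.
Earlier results of this kind are due to Baker and DeMarco for rational maps of the line \cite{BD}, to Yuan and Zhang
for polarized endomorphisms \cite{YZ1}, and to Dujardin and Favre for H\'enon maps \cite{DF}. Abboud has since
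obtained the equivalence of (1) and (2) on every normal affine surface \cite{Ab2}.

The proof in \cite{Ab1} constructs invariant adelic divisors and deduces from the equidistribution theorem of
\cite{YZ2} that $f$ and $g$ have the same equilibrium measure. Laminar currents and Pesin theory then place the saddle
points in the support of this measure. Finally, the hyperbolization of fibered three-manifolds provides a saddle point
of $f$ with an unbounded $g$-orbit; this last step restricts the parameter.

None of these tools is needed here. Besides textbook material, we quote two theorems, both also used in \cite{Ab1}:
\`El'-Huti's description of $\Aut(\cM_D)$, and Xie's theorem on the density of periodic points, which serves only
for $(2)\Rightarrow(1)$.

\subsection{A trace formula}
Each primitive vector $v=(m,n)\in\Z^2$, of slope $s(v)=m/n$, defines a regular function $T_v$ on $\cM_D$, and
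$\GL_2(\Z)$ acts on the surface by permuting these functions. Two of them give a finite map
$(T_u,T_w)\colon\cM_D\to\C^2$. When the slopes are finite, are not integers, and satisfy $s(u)-s(w)>1$, we show that
the average of $x^2$ over the generic fiber of this map is
\begin{equation}\label{eq:intro}
  2+\frac{D-4}{s(u)-s(w)}.
\end{equation}

\subsection{Averages over Galois orbits}
Suppose that $f$ and $g$ come from matrices $A$ and $B$. Suitable long vectors $u$ and $w$, close to an eigenline of
$A$ and to an eigenline of $B$, give functions $T_u$ and $T_w$ which are uniformly bounded on the common periodic
points and their conjugates. Minkowski's theorem then shows that the average of $x^2$ over the Galois orbit of a
sufficiently general common periodic point is close to \eqref{eq:intro} (say for $D\in\Q$). But $B$ has two
eigenlines, and they give two different answers.

\subsection{The remaining parameters}
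The quantity \eqref{eq:intro} is independent of the slopes exactly when $D=4$. For this value Theorem~\ref{thm:main}
is false, since $\cM_4$ is a quotient of $(\C^\times)^2$ and the images of the torsion points are periodic for every
automorphism. Abboud conjectured in \cite[\S1.5]{Ab1} that there is no other exception, and settled the
transcendental parameters in \cite[Theorem C]{Ab2}. Theorem~\ref{thm:main} supplies the remaining cases of this
conjecture.

\subsection{Plan of the paper}
Section~\ref{sec:markov} introduces the functions $T_v$ and bounds them on periodic points. The formalism and the
growth argument along the Farey tree are those of Bowditch \cite{Bow}. Section~\ref{sec:trace} proves
\eqref{eq:intro}, starting from a simple case of the tropical Markov dynamics studied in \cite{SV,Jang}.
Section~\ref{sec:galois} compares averages over fibers with averages over Galois orbits. It is a hands-on version of
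the variational argument of Szpiro, Ullmo and Zhang \cite{SUZ} and of Yuan \cite{Yuan}; see \cite{Yap} for a
quantitative form of that argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Automorphisms of the Markov surface}\label{sec:markov}
From now on $D$ is algebraic and $\K=\Q(D)$. We fix an integer $\delta\geq1$ such that $\delta D$ is an algebraic
integer, and we put $\kappa=11+\max|D'|$, where $D'$ runs over the conjugates of $D$. We write $\cZ(C)$ for the set of
algebraic integers all of whose conjugates have modulus at most $C$.

\subsection{The functions $T_v$}
A \emph{basis} always means a basis of $\Z^2$. For $v=(m,n)$ we set $s(v)=m/n$ and $\|v\|=\max(|m|,|n|)$; the slope of
a line in $\R^2$ is defined accordingly.

The triples $\{\pm u,\pm v,\pm(u+v)\}$, where $(u,v)$ is a basis, are the triangles of the Farey tessellation, whose
dual graph is a tree. Start from
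\[
  T_{(1,0)}=x,\qquad T_{(0,1)}=y,\qquad T_{(1,1)}=z,
\]
and, each time an edge is crossed, exchange the two roots of \eqref{eq:markov} viewed as a quadratic equation in the
variable opposite to that edge. This classical construction \cite{Bow} attaches to every primitive vector $v$ a
polynomial $T_v=T_{-v}\in\Z[x,y,z]$. For every basis $(u,v)$ we have, on $\cM_D$,
\begin{equation}\label{eq:vieta}
  T_{u+v}+T_{u-v}=T_uT_v,\qquad T_{u+v}T_{u-v}=T_u^2+T_v^2-D.
\end{equation}

For $A\in\GL_2(\Z)$, the map $f_A=(T_{A(1,0)},T_{A(0,1)},T_{A(1,1)})$ sends $\cM_D$ to itself. It satisfies
\begin{equation}\label{eq:action}
  T_v\circ f_A=T_{Av},
\end{equation}
because both sides obey the first relation in \eqref{eq:vieta} and agree on the initial triangle. Hence
$f_A\circ f_B=f_{BA}$, and the $f_A$ form a group of automorphisms. This group contains the three Vieta involutions
$(yz-x,y,z)$, $(x,xz-y,z)$ and $(x,y,xy-z)$.

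\begin{thm}[{\cite{EH}; see also \cite[Theorem 3.1]{CL}}]\label{thm:EH}
The three Vieta involutions generate a subgroup of finite index in $\Aut(\cM_D)$.
\end{thm}

Thus a loxodromic automorphism has a positive iterate $f_A$ with $A\in\SL_2(\Z)$. Induction along the tree gives
$\deg T_{(m,n)}\leq|m|+|n|$, so the powers of $A$ must grow exponentially. After squaring we have $\Tr A>2$, and we
call such an element of $\SL_2(\Z)$ \emph{hyperbolic}. Its two eigenlines have irrational slopes. For every primitive
$v$, the vectors $A^jv$ go to infinity as $j\to\pm\infty$; their directions tend to one eigenline as $j\to+\infty$
and to the other as $j\to-\infty$.

A change of basis of $\Z^2$ conjugates all the $f_A$ by a single automorphism $f_P$, which permutes the $T_v$. We use
this freedom through the next remark.

\begin{lemma}\label{lem:basis}
Given finitely many distinct lines of irrational slope, there is a basis in which a prescribed one has slope $>1$ and
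all the others have slope $<0$.
\end{lemma}
\begin{proof}
Two consecutive continued fraction convergents of the prescribed slope give a basis. If they are taken far enough,
the interval between them contains this slope and none of the others. In the new basis the prescribed slope is
positive and the others are negative. If it is less than $1$, exchange the two basis vectors.
\end{proof}

\subsection{Bounds for periodic points}
\begin{lemma}\label{lem:escape}
Let $x,y,z,D$ be elements of a field with an absolute value, satisfying \eqref{eq:markov}. Let $u,w$ be primitive
vectors with $1<s(u)<\infty$ and $-\infty<s(w)<0$. If $|T_u|\leq\|u\|$ and $|T_w|\leq\|w\|$ at $(x,y,z)$, then
$|x|<11+|D|$.
\end{lemma}
\begin{proof}
Say that a basis $(v,v')$ \emph{escapes} if $|T_v|,|T_{v'}|\geq3$ and $|T_{v-v'}|\leq\max(|T_v|,|T_{v'}|)$. In that
case \eqref{eq:vieta} gives
\[
  |T_{v+v'}|\geq2\max(|T_v|,|T_{v'}|)\geq|T_v|+|T_{v'}|,
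\]
so $(v,v+v')$ and $(v+v',v')$ escape too. By induction on $i+j$, following Euclid's algorithm,
\begin{equation}\label{eq:growth}
  |T_{iv+jv'}|\geq i|T_v|+j|T_{v'}|\geq3(i+j)\qquad\text{for all coprime }i,j\geq0.
\end{equation}
Assume that $|x|\geq11+|D|$. Then $|x|^2>9|x|+18+|D|$, so \eqref{eq:markov} forces $\max(|y|,|z|)\geq3$. If
$|z|\geq|y|$, the basis $((1,0),(1,1))$ escapes. Its positive cone contains $u$ or $-u$, and \eqref{eq:growth} gives
$|T_u|>\|u\|$. If $|y|\geq|z|$, the basis $((-1,0),(0,1))$ escapes, and likewise $|T_w|>\|w\|$.
\end{proof}

\begin{prop}\label{prop:periodic}
For every hyperbolic matrix $A$ there is a primitive vector $v$ such that
$\delta T_{A^jv}(p)\in\cZ(\delta\kappa)$ for all $j\in\Z$ and all $p\in\Per(f_A)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:basis} we may assume that the eigenlines of $A$ have slopes $>1$ and $<0$. Take $v=(1,0)$. Since
$T_{A^jv}(p)=x(f_A^j(p))$, it is enough to show that $\delta x(p)\in\cZ(\delta\kappa)$ for every periodic point $p$.

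Let $E$ be the field generated by the coordinates of $p$; it contains $D$. The sequence $T_{A^jv}(p)$ takes finitely
many values. For any absolute value on $E$, Lemma~\ref{lem:escape} therefore applies to the two vectors $A^{\pm j}v$
with $j$ large, and gives
\begin{equation}\label{eq:bound}
  |x(p)|<11+|D|.
\end{equation}
In particular, every embedding $E\to\C$ sends $x(p)$ into the disk of radius $\kappa$. A transcendental number can be
sent to any other, so $x(p)$ is algebraic, with all its conjugates in this disk. If $|\cdot|$ is ultrametric, its
positive powers are again absolute values, and applying \eqref{eq:bound} to large powers yields
$|x(p)|\leq\max(1,|D|)$. Hence $\delta x(p)$ is an algebraic integer.
\end{proof}

\section{The trace formula}\label{sec:trace}
Let $\OO=\K[x,y,z]/(x^2+y^2+z^2-xyz-D)$, and let $L$ be the fraction field of this domain.

\subsection{Finite maps to the plane}
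\begin{lemma}\label{lem:tropical}
Consider a point of $\cM_D$ over an ultrametric field in which $|D|\leq1$. If $|T_u|\leq1$ at this point, there is
$c\geq0$ such that $\log^+|T_v|=c\,|\det(u,v)|$ for every primitive $v$.
\end{lemma}
\begin{proof}
Put $h(v)=\log^+|T_v|$. For a basis $(v,v')$, the numbers $T_{v\pm v'}$ are the roots of
$Z^2-T_vT_{v'}Z+T_v^2+T_{v'}^2-D$. The largest absolute value of a coefficient of this polynomial is
$\max(1,|T_v|,|T_{v'}|)^2$, so Gauss's lemma gives
\begin{equation}\label{eq:tropical}
  h(v+v')+h(v-v')=2\max(h(v),h(v')).
\end{equation}
Complete $u$ to a basis $(u,u')$. As $h(u)=0$, the function $j\mapsto h(u'+ju)$ is affine on $\Z$. Being
nonnegative, it is a constant $c$. Now $h$ and $c\,|\det(u,\cdot)|$ both satisfy \eqref{eq:tropical} and agree at
$u,u',u+u'$, so they agree everywhere.
\end{proof}

\begin{cor}\label{cor:finite}
If $u\neq\pm w$ are primitive, then $T_u,T_w$ are algebraically independent and $\OO$ is finite over $\K[T_u,T_w]$.
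\end{cor}
\begin{proof}
For an absolute value that is trivial on $\K$, Lemma~\ref{lem:tropical} shows that $|T_u|,|T_w|\leq1$ implies $c=0$,
hence $|x|,|y|,|z|\leq1$. By the valuative criterion, the map $(T_u,T_w)$ from the affine surface $\cM_D$ to the plane
is proper. It is therefore finite and surjective.
\end{proof}

\subsection{The average of $x^2$}
\begin{prop}\label{prop:trace}
Let $u=(m,n)$ and $w=(m',n')$ be primitive, with $n,n'\geq2$ and $s(u)-s(w)>1$. Then
\[
  \frac{\Tr_{L/\K(T_u,T_w)}(x^2)}{[L:\K(T_u,T_w)]}=2+\frac{D-4}{s(u)-s(w)}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: an equation for $x$.}
By Corollary~\ref{cor:finite}, $T_w$ is integral over the polynomial ring $\K[T_u,x]$. Its minimal polynomial is thus
$\Phi(T_u,W,x)$ for an irreducible $\Phi\in\K[U,W,X]$, and its characteristic polynomial in the extension
$L/\K(T_u,x)$ is given by a power $\chi=\Phi^r$. Since $T_u,T_w$ are algebraically independent, $\Phi$ involves $X$,
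and so it is irreducible in $\K(U,W)[X]$. The roots of $\chi(T_u,T_w,X)$ are therefore the conjugates of $x$ over
$\K(T_u,T_w)$, each repeated $r$ times. It suffices to find the three leading coefficients of $\chi$ as a polynomial
in $X$.

\smallskip
\emph{Step 2: the conic $x=X$.}
Let $\Omega$ be an algebraic closure of $\K(U,W,X)$, with an absolute value which is trivial on $\K(U,W)$ and
satisfies $|X|>1$. The symbol $o$ will stand for any element of $\Omega$ with $|o|<|X|^{-2}$. Write $X=t+t^{-1}$ with
$|t|=|X|$, and set $\rho=(X^2-D)/(X^2-4)$. Then
\begin{equation}\label{eq:expansions}
  t=X(1-X^{-2}+o),\qquad\rho=1-(D-4)X^{-2}+o.
\end{equation}
In the coordinates $\xi,\eta$ defined by $y=\xi+\eta$ and $z=t\xi+t^{-1}\eta$, the conic
$\cM_D(\Omega)\cap\{x=X\}$ has equation $\xi\eta=\rho$. On it, each $T_v$ is a Laurent polynomial $T_v(\xi)$ with
coefficients in $\K(t)$. From \eqref{eq:vieta} we get $T_{(j,1)}(\xi)=t^j\xi+t^{-j}\rho\xi^{-1}$. More generally, for
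$(j,l)$ primitive with $l\geq1$,
\begin{equation}\label{eq:laurent}
  T_{(j,l)}(\xi)=t^j\xi^l+\dots+t^{-j}\rho^l\xi^{-l},
\end{equation}
where only the exponents $l,l-2,\dots,-l$ occur. Indeed, for $l\geq2$ one can write $(j,l)=v+v'$ for a basis $(v,v')$
with positive second coordinates, and apply induction to $T_vT_{v'}-T_{v-v'}$.

\smallskip
\emph{Step 3: the roots.}
Let $\xi_1,\dots,\xi_{2n}$ be the solutions of $T_u(\xi)=U$. They are distinct because $U$ is transcendental over
$\K(t)$, and they correspond to the $\K$-embeddings $L\to\Omega$ that send $(T_u,x)$ to $(U,X)$. Together with
\eqref{eq:laurent}, this gives
\begin{equation}\label{eq:products}
  \chi=\prod_{i=1}^{2n}\bigl(T_w(\xi_i)-W\bigr),\qquad\prod_{i=1}^{2n}\xi_i=t^{-2m}\rho^n.
\end{equation}
Since $|U|=1$, Lemma~\ref{lem:tropical} applies at the point $\xi_i$. For $v=(1,0)$ it reads $\log|t|=cn$, and for
$v=(j,1)$ with $j$ large it reads $\log|t^j\xi_i|=c(nj-m)$. Thus $|\xi_i|=|t|^{-s(u)}$. In the same way, the
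solutions $\xi'_1,\dots,\xi'_{2n'}$ of $T_w(\xi)=W$ have absolute value $|t|^{-s(w)}$. The hypothesis on the slopes
now gives $|\xi_i/\xi'_j|<|X|^{-1}$.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:laurent},
\[
  T_w(\xi)-W=t^{-m'}\rho^{n'}\xi^{-n'}\prod_{j=1}^{2n'}(1-\xi/\xi'_j),
\]
and the product has no term of degree one in $\xi$, because of the parity of the exponents and because $n'\geq2$. Its
value at $\xi_i$ is therefore $1+o$. Put $\Delta=mn'-m'n=nn'(s(u)-s(w))$. From \eqref{eq:products} and
\eqref{eq:expansions} we obtain
\[
  \chi=t^{2\Delta}\rho^{nn'}(1+o)=X^{2\Delta}\Bigl(1-\bigl(2\Delta+nn'(D-4)\bigr)X^{-2}+o\Bigr).
\]
So $\chi$ has degree $2\Delta$ in $X$, and its leading coefficients are $1$, $0$ and $-2\Delta-nn'(D-4)$. The sum of
the squares of its roots is $4\Delta+2nn'(D-4)$. Dividing by $2\Delta$ gives the result.
\end{proof}

\section{Averages over Galois orbits}\label{sec:galois}
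Let $\cY$ be the set of ring homomorphisms $\OO\to\C$. It is the union of the surfaces $\cM_{D'}(\C)$ over the
conjugates $D'$ of $D$, and we regard the elements of $\OO$ as functions on $\cY$. For an algebraic number $\theta$,
let $\langle\theta\rangle\in\Q$ be the average of its conjugates over $\Q$.

Recall Minkowski's theorem on linear forms: if a linear map $\R^n\to\R^n$ has determinant $1$, and if
$c_1,\dots,c_n>0$ have product at least $1$, then some nonzero integer vector has its image in $\prod[-c_i,c_i]$.

\begin{prop}\label{prop:galois}
Let $C\geq2$, let $k\geq2$ be an integer, and put $R=C^{k^2}$. Let $a,b,\psi\in\OO$ be such that
\begin{enumerate}
  \item $\OO$ is finite over the polynomial ring $\Q[a,b]$, and $\Tr_{L/\Q(a,b)}(\psi)=0$;
  \item $|\psi|<C$ at every point of $\cY$ where $|a|,|b|\leq R$.
\end{enumerate}
Then there is a nonzero $P\in\OO$ such that $|\langle\psi(p)\rangle|\leq8C/k$ for every $p\in\cY$ with
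$a(p),b(p)\in\cZ(C)$ and $P(p)\neq0$.
\end{prop}

Note that such points $p$ are algebraic, by (1). The idea is that multiplication by $e^{\lambda\psi}$ has
determinant $1$, so that Minkowski's theorem yields an integral $P$ for which $e^{\lambda\psi}P$ is not too large.

\begin{proof}
We only need to obtain $\langle\psi(p)\rangle\leq8C/k$: one then does the same for $-\psi$ and multiplies the two
functions $P$.

\smallskip
\emph{Step 1: notation.}
Let $d$ be the degree of $\psi$ over $\Q(a,b)$. The minimal polynomial of $\psi$ has coefficients in $\Q[a,b]$, so
$c\psi$ is integral over $\Z[a,b]$ for some integer $c\geq1$. The row vector $\omega=(1,c\psi,\dots,(c\psi)^{d-1})$
satisfies $\psi\omega=\omega\Psi$, where $\Psi$ is a $d\times d$ matrix over $\Q[a,b]$ of trace zero. At any point of
$\C^2$ the eigenvalues of $\Psi$ are values of $\psi$ above that point, since every homomorphism $\Q[a,b,\psi]\to\C$
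extends to the finite extension $\OO$.

Write $\|\cdot\|_r$ for the maximum modulus of the entries of a vector or a matrix on the bidisk $|a|,|b|\leq r$. Let
$N$ be a large multiple of $k$, and define $\lambda>0$ by
\[
  e^{2C\lambda}=C^{kN}=R^{N/k}.
\]
The constants implied by $\ll$ will not depend on $N$. By (2) and compactness, $(\zeta-\Psi)^{-1}$ is bounded for
$|\zeta|=C$ and $|a|,|b|\leq R$. Cauchy's formula
$e^{\pm\lambda\Psi}=\frac1{2\pi i}\int_{|\zeta|=C}e^{\pm\lambda\zeta}(\zeta-\Psi)^{-1}d\zeta$ then gives
\begin{equation}\label{eq:exp}
  \|e^{\pm\lambda\Psi}\|_R\ll e^{C\lambda}.
\end{equation}
For an entire map $H\colon\C^2\to\C^d$, let $[H]$ be the part of total degree $<N$ of its Taylor series at the origin.
Cauchy's inequalities give $\|[H]\|_R\leq N^2\|H\|_R$.

\smallskip
\emph{Step 2: the auxiliary function.}
Consider the linear map $F\mapsto[e^{\lambda\Psi}F]$ on the space of column vectors $F\in\R[a,b]^d$ of degree $<N$.
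When the monomials are ordered by degree, it is block triangular with diagonal blocks $e^{\lambda\Psi(0,0)}$, so its
determinant is $1$. Among the $N(N+1)/2$ monomials of degree $<N$, at most $N^2/k$ have degree $\geq N-N/k$, a
proportion of at most $2/k$. As $C^{2N}(R^{-N/k})^{2/k}=1$, Minkowski's theorem provides a nonzero $F\in\Z[a,b]^d$ of
degree $<N$ such that the coefficients of $G=[e^{\lambda\Psi}F]$ have modulus at most
\[
  C^{2N}\ \text{ in degrees }<N-N/k,\qquad C^{2N}R^{-N/k}\ \text{ in the other degrees}.
\]
In particular,
\[
  \|G\|_C\leq N^2C^{3N},\qquad\|G\|_R\leq N^2C^{2N}R^{N-N/k}.
\]
Put $H=e^{\lambda\Psi}F$. Since $F=[e^{-\lambda\Psi}G]$, two applications of \eqref{eq:exp} give
\[
  \|H\|_R\ll N^2e^{2C\lambda}\|G\|_R\leq N^4C^{2N}R^N.
\]
The map $H-G$ vanishes to order at least $N$ at the origin. By the Schwarz lemma,
\begin{equation}\label{eq:small}
  \|H\|_C\leq\|G\|_C+(C/R)^N\|H-G\|_R\ll N^4C^{3N}.
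\end{equation}

\smallskip
\emph{Step 3: taking the norm.}
The element $P=\omega F$ of $\OO$ is nonzero and integral over $\Z[a,b]$, and $e^{\lambda\psi}P=\omega H$ on $\cY$. By
(2) and \eqref{eq:small}, we can fix $N$ so large that
\begin{equation}\label{eq:final}
  |e^{\lambda\psi}P|\leq C^{4N}=e^{8C\lambda/k}\qquad\text{wherever }|a|,|b|\leq C.
\end{equation}
If $a(p),b(p)\in\cZ(C)$, this inequality holds at all the conjugates of $p$ over $\Q$. Moreover $P(p)$ is an algebraic
integer, so its norm has modulus at least $1$ when $P(p)\neq0$. The geometric mean of \eqref{eq:final} over the
conjugates of $p$ then gives $e^{\lambda\langle\psi(p)\rangle}\leq e^{8C\lambda/k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
An automorphism has the same periodic points as each of its nonzero powers, so (3) implies (2). That (2) implies (1)
follows from the next theorem, applied to a smooth projective model of $\cM_D$.

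\begin{thm}[{\cite[Theorem 1.1]{Xie}}]
For a birational transformation of a smooth complex projective surface with $\lambda_1>1$, the periodic points whose
orbits avoid the indeterminacy points and the contracted curves are Zariski dense.
\end{thm}

Assume now that $S=\Per(f)\cap\Per(g)$ is Zariski dense and that (3) fails. Passing to iterates, we may write $f=f_A$
and $g=f_B$ with $A,B$ hyperbolic. If $A$ and $B$ had the same two eigenlines, they would generate a discrete subgroup
of a one-parameter diagonal group. This subgroup would be cyclic, and (3) would hold. So some eigenline of $A$ is not
an eigenline of $B$. By Lemma~\ref{lem:basis}, we may assume that it has slope $\alpha>1$, and that the eigenlines of
$B$ have negative slopes $\beta_+\neq\beta_-$.

Proposition~\ref{prop:periodic} gives three sequences of primitive vectors $u_j,w_j^+,w_j^-$ going to infinity, with
slopes tending to $\alpha,\beta_+,\beta_-$, such that $\delta T_{u_j}$ and $\delta T_{w_j^\pm}$ map $S$ into
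$\cZ(\delta\kappa)$. After changing signs, the second coordinates of these vectors tend to $+\infty$.

Since $D\neq4$, we can define
\[
  \phi=\frac{x^2-2}{D-4}\in\OO.
\]
Choose $C\geq\delta\kappa$ such that $|\phi|<C-1$ at all points of $\cY$ where $|x|\leq\kappa$. Let $k\geq2$ be an
integer and $R=C^{k^2}$. Take $j$ so large that $s(u_j)>1$, that $s(w_j^\pm)<0$, and that the second coordinates of
the three vectors exceed $R$. For each sign, put
\[
  a=\delta T_{u_j},\qquad b=\delta T_{w_j^\pm},\qquad
  \tau_j^\pm=\frac1{s(u_j)-s(w_j^\pm)}\in(0,1),\qquad\psi=\phi-\tau_j^\pm.
\]
These functions satisfy the two hypotheses of Proposition~\ref{prop:galois}.
\begin{enumerate}
  \item By Corollary~\ref{cor:finite}, $\OO$ is finite over $\K[a,b]$, hence over $\Q[a,b]$. By
  Proposition~\ref{prop:trace}, the trace of $\psi$ vanishes over $\K(a,b)$, hence over $\Q(a,b)$.
  \item At a point of $\cY$ where $|a|,|b|\leq R$, Lemma~\ref{lem:escape} gives $|x|<\kappa$, so $|\psi|<C$.
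\end{enumerate}
We obtain two nonzero functions $P^+,P^-\in\OO$. As $S$ is Zariski dense, it contains a point $p$ at which neither of
them vanishes. Then $|\langle\phi(p)\rangle-\tau_j^\pm|\leq8C/k$ for both signs, so $|\tau_j^+-\tau_j^-|\leq16C/k$.
The constant $C$ depends on neither $j$ nor $k$. Letting first $j$ and then $k$ tend to infinity, we find
\[
  \frac1{\alpha-\beta_+}=\frac1{\alpha-\beta_-}.
\]
This contradicts $\beta_+\neq\beta_-$. Thus (1) implies (3), and Theorem~\ref{thm:main} is proved. \qed

\end{document}
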